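# Quasi-normal modes of Johannsen black holes with arbitrary spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** The gravitational quasi-normal modes of Johannsen black holes have been studied only to first order in the spin and in the deformation parameters, with the effective source left unperturbed. We show that this prescription conflicts with the Bianchi identity. We replace it with a conserved one, in which the source responds through its pressure and through a flux along the ingoing light rays. The linearized Einstein Equations then reduce to two coupled equations that are exact in the spin and in all deformation parameters. Polar and axial modes have exactly the same spectrum, whatever the equation of state. We derive a formula for the first-order frequency shift of every deformation parameter at any subextremal spin. For the fundamental $l=2$ mode we obtain $M\delta\omega=(-0.0127+0.0032i)\,\alpha_{13}$ at zero spin, and we find that $\alpha_{22}$, previously reported to drop out, contributes $(0.0100+0.0021i)\,m\,a_*\alpha_{22}$ at first order in the spin.

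## I. Introduction

Black holes (BHs) allow us to test General Relativity (GR) where gravity is strongest. One can compare GR with a specific rival theory, or one can stay agnostic, deform the Kerr metric, and ask the data whether the deformation vanishes. The Johannsen metric [1] is a standard choice for the second strategy. To use it with ring-down signals we need its gravitational quasi-normal modes (QNMs), and we need them at the spins of merger remnants, typically $a_*=a/M\approx0.7$.

Guo, Shashank and Bambi [2] addressed this problem with the Einstein Equations and an unperturbed effective source. They worked to first order in the spin and in four deformation parameters. They computed axial modes, assumed that the polar ones are close to them, and fitted the dependence on $\alpha_{13}$ for $a_*\le0.3$.

At high spin, Johannsen QNMs have been estimated from a test scalar field [3], and light rings are often used for the same purpose [4]. Consistent gravitational equations are known for anisotropic fluids, in the axial sector and at first order in the spin [5]. Rotating dark matter halos have been treated numerically [6]. Teukolsky-like equations have been proposed for non-vacuum metrics of Petrov type D, by setting a gauge-dependent source term to zero [7]. The generic Johannsen metric is of type I, and we know of no gravitational master equations for it beyond slow rotation.

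Here we derive such equations with no expansion in the spin or in the deformation. Several tools are borrowed:

- radiation gauges and integration along light rays [8];
- perturbations adapted to totally null surfaces [9];
- Hertz potentials [10];
- the relation between chirality and isospectrality [11];
- contour integrals for QNM shifts [12].

The new results are the closed system (10)–(11), the isospectrality that follows from it, and the shift formula (19). As in any agnostic treatment, they rest on an assumption about the source, which is Eq. (7).

Section II casts the metric in a convenient form. Section III fixes the response of the source and gives the Master Equations. Section IV treats the QNM problem, Section V computes the shifts, and Section VI discusses the limitations. The longer calculations are in the appendices. We set $c=G_{\rm N}=1$.

## II. Johannsen metric

In Boyer-Lindquist coordinates the inverse metric is [1]

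$$\Sigma\,g^{-1}=-\frac{[(r^2+a^2)A_1\partial_t+aA_2\partial_\phi]^2}{\Delta}+\Delta A_5\,\partial_r^2+\partial_\theta^2+\frac{(\partial_\phi+a\sin^2\theta\,\partial_t)^2}{\sin^2\theta}. \tag{1}$$

Here $\Delta=r^2-2Mr+a^2$, $\Sigma=F+a^2\cos^2\theta$, and

$$A_i=1+\sum_k\alpha_{ik}(M/r)^k,\qquad F=r^2\Big[1+\sum_k\epsilon_k(M/r)^k\Big].$$

The leading parameters are $\alpha_{13}$, $\alpha_{22}$, $\alpha_{52}$ and $\epsilon_3$, but we keep all of them. We take $|a|<M$ and assume that the series converge down to some radius below the horizon $r_+$.

We define a radial coordinate $x$, with $x-r\to0$ at infinity, and two radial functions:

$$dx=\frac{dr}{A_2\sqrt{A_5}},\qquad Q=\frac{\Delta}{A_2^2},\qquad U=\frac{(r^2+a^2)A_1}{A_2}. \tag{2}$$

Ingoing coordinates are given by $dv=dt+U\,dx/Q$ and $d\varphi=d\phi+a\,dx/Q$. A prime denotes $\partial_x$ in these coordinates. We abbreviate

$$y=a\cos\theta,\quad w=\frac{a\sin\theta}{\sqrt2},\quad b=\frac{\cot\theta}{\sqrt2},\quad p=\frac{U'}2,\quad S=U-a^2\sin^2\theta,\quad W=\frac\Sigma S .$$

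We assume that $A_1,A_2,A_5,\Sigma$ and $S$ are positive for $r\ge r_+$, so that the exterior is regular. For Kerr, $x=p=r$, $Q=\Delta$ and $W=1$.

With the vector fields

$$K=U\partial_v+a\partial_\varphi,\qquad N=K+\tfrac12Q\,\partial_x,\qquad E=\frac1{\sqrt2}\Big(\partial_\theta+\frac{i\,\partial_\varphi}{\sin\theta}\Big)+iw\,\partial_v, \tag{3}$$

the metric reads

$$\Sigma\,g^{-1}=\partial_x\otimes N+N\otimes\partial_x+E\otimes\bar E+\bar E\otimes E. \tag{4}$$

The commutators are

$$[\partial_x,E]=[N,E]=0,\qquad[\partial_x,N]=2p\,\partial_v+\tfrac12Q'\partial_x,\qquad[E,\bar E]=-2iy\,\partial_v+b(E-\bar E), \tag{5}$$

where $S\partial_v=K+iw(E-\bar E)$. We also use $Ey=-w$, $Ew=bw$ and $ES=E\Sigma=-2yw$.

The null vector $\ell=W^{-1}\partial_x$ has $\ell_\mu dx^\mu=dv-a\sin^2\theta\,d\varphi$. It is tangent to affinely parametrized geodesics, which we call the rays. Since $[\partial_x,E]=0$, the rays are shear-free for every deformation. Such congruences in separable type I metrics are discussed in Ref. [13].

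## III. Master equations

### A. The source cannot be left unperturbed

Let $T_{\mu\nu}=G_{\mu\nu}/8\pi$ be the effective source, and let $P=T(E,\bar E)/\Sigma$ be its tangential pressure. Ref. [2] imposes $\delta T_{\mu\nu}=0$ in the Regge-Wheeler gauge.

Consider $a=0$ and an axial perturbation with amplitudes $h_i$, $i=t,r$. The variation $\delta T_{\mu\nu}=Ph_{\mu\nu}$ satisfies the linearized conservation law identically [14]. By the Bianchi identity, $\delta G_{\mu\nu}-8\pi Ph_{\mu\nu}$ is therefore divergence-free.

Setting $\delta G_{\mu\nu}=0$ then gives $\nabla^i(\Sigma Ph_i)=0$, where $\nabla_i$ acts in the $(t,r)$ plane. The angular components of the same equation give $\nabla^ih_i=0$. Together they imply

$$h_r\,\partial_r(\Sigma P)=0 .$$

Unless $\Sigma P$ is constant, $h_r=0$, and then $\partial_th_t=0$. If we switch on $\alpha_{13}$, $\alpha_{52}$ or $\epsilon_3$, then $8\pi P$ falls off as $-9\alpha_{13}M^3/r^5$, $-\alpha_{52}M^2/r^4$ or $9\epsilon_3M^3/r^5$, respectively. In each case the full set of axial equations has no oscillating solution. The same argument applies at first order in the deformation.

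### B. A conserved response

We consider perturbations proportional to $e^{-i\omega v+im\varphi}$ with $\omega\neq0$. A wave leaving the system carries the further factor $e^{2i\omega x}$. Choose a path from the horizon to infinity along which this factor decays. It is the real axis if ${\rm Im}\,\omega>0$, and otherwise it bends into the complex plane at large radius. We call a field *outgoing* if it decays exponentially along this path, together with its derivatives.

We repeatedly use a consequence of variation of constants.

**(R)** *Consider a regular linear ordinary differential system along the rays whose homogeneous solutions behave as powers at infinity. For each outgoing source it has exactly one outgoing solution.*

We first impose the gauge

$$h_{\mu\nu}\ell^\nu=0. \tag{6}$$

The gauge vector must obey $\ell^\nu\nabla_\nu\xi_\mu-\xi^\nu\nabla_\mu\ell_\nu+\nabla_\mu(\ell\cdot\xi)=-h_{\mu\nu}\ell^\nu$. Contraction with $\ell^\mu$ gives an equation of type (R) for $\ell\cdot\xi$. The other components then form a system of the same type. Hence every outgoing perturbation has exactly one outgoing representative satisfying Eq. (6), and a condition on this representative is gauge invariant.

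Our assumption is that, in this gauge, $\delta G_{\mu\nu}=8\pi\,\delta T_{\mu\nu}$ with

$$\delta T_{\mu\nu}=P\,h_{\mu\nu}+\delta P\,g_{\mu\nu}+\ell_{(\mu}q_{\nu)} . \tag{7}$$

The pressure may vary and energy-momentum may flow along the rays, but no shear stress is excited. The five functions $\delta P$ and $q_\nu$ are subject to four conservation laws and one equation of state. Eliminating them, Eq. (7) is equivalent to

$$\delta G(\ell,\ell)=0,\qquad\delta G(\ell,E)=0,\qquad\delta G(E,E)=8\pi P\,h(E,E), \tag{8}$$

together with the last two conditions for $\bar E$. Conservation then holds by the Bianchi identity.

This choice has a direct fluid interpretation when $A_1=A_2=A_5^{-1/2}$ and $F=r^2$. The metric is then of Gürses-Gürsey form and $T_{\mu\nu}$ is a type II fluid [15]. Equation (7) says that it remains such a fluid, flowing along null geodesics. We will also see that Eq. (7) gives the vacuum equations for Kerr and the standard axial equation of an anisotropic fluid for $a=0$.

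### C. Decoupled equations

A traceless perturbation in the gauge (6) can be written as

$$\Sigma\,h^{\mu\nu}=-2X\bar E^\mu\bar E^\nu+2\Sigma u\,\ell^{(\mu}\bar E^{\nu)}-2\tilde XE^\mu E^\nu+2\Sigma\tilde u\,\ell^{(\mu}E^{\nu)}+2W^2Z\,\ell^\mu\ell^\nu . \tag{9}$$

We refer to $(X,u)$ and $(\tilde X,\tilde u)$ as the two helicities. For a complex mode they are independent.

*For any spin and deformation, an outgoing perturbation in the gauge (6) satisfies Eq. (7) if and only if it is traceless, $(X,u)$ obeys*

$$\big[W(QX'+KX+\mathcal Au)\big]'+WKX'-iCX+VX=2i\,(Wwp\,u'-Bu), \tag{10}$$

$$\tfrac12(\Sigma Su')'-iy\big[(\Sigma u)'+\Sigma u'\big]+2Wy^2u=\mathcal E(\Sigma X')+4WywX'-2iw(WpX)'-2iBX, \tag{11}$$

*and $(\tilde X,\tilde u)$ obeys the conjugate equations. The function $Z$ does not appear.*

Conjugation means $i\to-i$ and $E\leftrightarrow\bar E$, with $\partial_v$ and $\partial_\varphi$ kept as operators. The coefficients are

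$$\mathcal E=\bar E+2b,\qquad\mathcal A=S(E-b)-4yw,\qquad C=2y\Big(\partial_v+\frac{W-1}SK\Big),$$

$$B=w\Big[\frac{2y^2(W-1)}S-W\Big],\qquad V=4w^2\Big[\frac{Wp^2+3y^2/W-2y^2}{S^2}-\frac1S\Big].$$

To prove the statement, we start with the trace. In the gauge (6) both $\ell^\mu$ and $\ell_\mu$ are unperturbed. Suppose that the transverse metric is rescaled by $1+2s$. The expansion $\vartheta$ of the rays then changes by $\ell(s)$, and their twist $\varsigma$ changes by $-2s\varsigma$.

The background shear vanishes, so the Raychaudhuri equation turns $\delta G(\ell,\ell)=0$ into

$$\ell\ell s+2\vartheta\,\ell s+4\varsigma^2s=0.$$

By (R), $s=0$.

Appendix A computes the other four conditions. It shows that $(X,u,Z)$ contribute nothing to the conditions involving $\bar E$, and that their contributions to those involving $E$ are Eqs. (10) and (11). The same calculation with $E\leftrightarrow\bar E$ applies to the other helicity. Linearity completes the proof.

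The equation of state serves only to determine $Z$. For definiteness we take $\delta P=0$, that is, $\delta G(E,\bar E)=0$. The $Z$ term in Eq. (9) is of Kerr-Schild form, so it enters this equation through $Z''$ and lower derivatives along the rays. Thus (R) fixes $Z$.

The principal symbol of Eqs. (10)–(11) has determinant proportional to $k_x^2\,g^{\mu\nu}k_\mu k_\nu$. Signals travel only on the light cone or along the rays, and there are no sound waves.

## IV. Quasi-normal modes

### A. Boundary conditions and isospectrality

Our coordinates are regular at the future horizon. A QNM is therefore a non-zero outgoing solution that is smooth at $r=r_+$ and on the axis, where $X$ and $u$ have spin weights 2 and 1.

The reflection $\theta\to\pi-\theta$ is an isometry that fixes $\ell$ and sends $E\to-\bar E$. It maps a mode $h$ of one helicity to a mode $h^{\rm r}$ of the other, with the same $\omega$ and $m$. The combinations $h\pm h^{\rm r}$ are non-zero and have opposite parities. Conversely, a mode of definite parity is determined by its $(X,u)$ part, which solves Eqs. (10)–(11). We conclude:

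*The polar and axial spectra coincide, with multiplicities, for any spin and deformation. They do not depend on the equation of state.*

### B. Contour integration method

Let $(\hat X,\hat u)$ be proportional to $e^{i\omega v-im\varphi}$, and define

$$\begin{aligned}\mathcal L={}&WQ\hat X'X'+W(\hat X'KX+X'K\hat X)+i\hat XCX-V\hat XX+W(\hat X'\mathcal Au+X'\bar{\mathcal A}\hat u)\\&+2iWwp(\hat Xu'-X\hat u')-2iB(\hat Xu-X\hat u)-\tfrac12\Sigma S\,\hat u'u'+iy\Sigma(\hat u'u-\hat uu')+2Wy^2\hat uu .\end{aligned} \tag{12}$$

We integrate with the measure $\sin\theta\,d\theta\,dx$, for which the transpose of $\bar E-b$ is $-\mathcal E$. Varying $\hat X$ and $\hat u$ gives Eqs. (10) and (11). Varying $X$ and $u$ gives the conjugate equations for $(\hat X,\hat u)$.

Take ${\rm Re}\,\omega>0$, and let $\oint$ denote the integral with $x$ running from $r_++i\infty$ around $r_+$ and back [12]. A QNM is single-valued on this contour and decays exponentially at both ends. If $(\hat X,\hat u)$ grows at most as a power there, no boundary terms arise.

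Now consider a branch of QNMs that depends differentiably on a deformation parameter, as is always assumed in eigenvalue perturbation theory. Along the branch, $\oint\mathcal L=0$ for fixed profiles $(\hat X,\hat u)$. We differentiate this relation, choosing $(\hat X,\hat u)$ to solve the conjugate equations at the starting point. The variation of the mode drops out, and

$$\delta\omega=\frac1{\mathcal N}\oint\delta\mathcal L,\qquad\mathcal N=-\oint\partial_\omega\mathcal L . \tag{13}$$

Here $\delta\mathcal L$ is the variation of the coefficients alone, and we assume $\mathcal N\ne0$.

## V. Results

### A. Kerr spacetime

Let $\zeta=r-iy$ and $\bar\zeta=r+iy$. For an arbitrary function $\Psi$, set

$$X=\frac{\zeta\Psi''-2\Psi'}{\bar\zeta},\qquad u=\frac{2\,(S\,\mathcal E\Psi'-2r\,\mathcal E\Psi+2yw\Psi')}{\bar\zeta^2S}. \tag{14}$$

This is the usual Hertz ansatz [10] in our frame. Appendix B shows that Eq. (11) holds identically, and that the left side of Eq. (10) minus its right side equals $\zeta(\mathcal O\Psi/\bar\zeta)''$, where

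$$\mathcal O\Psi=\Delta\Psi''-\Delta'\Psi'+2K\Psi'-6\bar\zeta\,\partial_v\Psi+2(E-b)\mathcal E\Psi . \tag{15}$$

This is the Teukolsky operator [16]. By (R), every outgoing solution has the form (14) with $\mathcal O\Psi=0$, so we recover exactly the Kerr spectrum. Moreover, conservation of $\ell_{(\mu}q_{\nu)}$ gives homogeneous equations of type (R), successively for $q\cdot\ell$, $q\cdot E$, $q\cdot\bar E$ and $q\cdot N$. Hence $q_\nu=0$, and the perturbation is a vacuum one.

Let $R_{\pm2}$ be the radial Teukolsky functions of a Kerr QNM. Let $\Theta$ be the spheroidal harmonic of spin weight $+2$, with $\int\Theta^2\sin\theta\,d\theta=1$ and separation constant $\lambda_{lm}(\omega)$. The mode and the conjugate solution follow from Eq. (14) and its conjugate, with

$$\begin{aligned}\Psi&=\Delta^2R_{+2}\,\Theta\,e^{-i\omega t+im\phi}\equiv R\,\Theta\,e^{-i\omega v+im\varphi},\\ \hat\Psi&=R_{-2}\,\Theta\,e^{i\omega t-im\phi}\equiv\hat R\,\Theta\,e^{i\omega v-im\varphi}.\end{aligned} \tag{16}$$

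The function $\hat R$ grows as $r^3$ and is multiplied by a constant on circling $r_+$. It therefore behaves as required at both ends of the contour.

Since $(\zeta\hat X)''=\bar\zeta\hat\Psi''''$, we have $\oint\mathcal L=-\oint\hat\Psi''''\mathcal O\Psi$ for any $\omega$. Differentiating at the QNM frequency gives

$$\mathcal N=\oint dr\,\hat R''''\Big[-2i(r^2+a^2)R'+\big(6ir-\partial_\omega\lambda_{lm}\big)R\Big]. \tag{17}$$

### B. Non-Kerr spacetime

To first order, $x=r+\xi$ with $\xi=\int_r^\infty(\delta A_2+\frac12\delta A_5)\,dr$ and $\delta A_i=A_i-1$. At fixed $x$, the metric functions change by

$$\delta Q=-2\Delta\,\delta A_2-\xi\Delta',\qquad\delta U=(r^2+a^2)(\delta A_1-\delta A_2)-2r\xi,\qquad\delta F=F-r^2-2r\xi . \tag{18}$$

For example, $\alpha_{13}$ gives only $\delta U=\alpha_{13}M^3(r^2+a^2)/r^3$. The function $\mathcal L$ depends algebraically on $Q$, $U$, $p$ and $W$, and $\delta W=(\delta F-\delta U)/S$. Equation (13) becomes

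$$\boxed{\;\delta\omega=\frac1{\mathcal N}\oint\Big[\delta Q\,\hat X'X'+\delta U\,\mathcal L_U+\tfrac12\delta U'\,\mathcal L_p+\frac{\delta F-\delta U}S\,\mathcal L_W\Big]\;} \tag{19}$$

with

$$\begin{aligned}\mathcal L_U={}&-i\omega(\hat X'X-X'\hat X)+\frac{4w^2}{S^2}\hat XX+\hat X'(E-b)u+X'(\bar E-b)\hat u-S\hat u'u'+iy(\hat u'u-\hat uu'),\\ \mathcal L_p={}&2iw(\hat Xu'-X\hat u')-\frac{8w^2r}{S^2}\hat XX,\\ \mathcal L_W={}&\mathcal L-\Big[\frac{2y(am-2w^2\omega)}S+\frac{4w^2(r^2-3y^2)}{S^2}\Big]\hat XX-\frac{4iwy^2}S(\hat Xu-X\hat u).\end{aligned}$$

Everything on the right is evaluated on the Kerr solution (14), (16). Equation (19) replaces the fitting formula of Ref. [2]. It covers every deformation parameter, both parities, and any multipole and overtone, and it is exact in the spin.

### C. Explicit coefficients

Let $L=l(l+1)$ and $\Lambda=L-2$. For $a=0$, define $\Pi=FUu'$ and $\partial_*=(Q/U)\partial_x-i\omega$, the tortoise derivative at fixed $t$. Equation (11) reads $\Pi'=2F\mathcal EX'$. On a given multipole, $2\mathcal E(E-b)u=-\Lambda u$, so applying $2\mathcal E$ to Eq. (10) gives

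$$\big[\partial_*\Pi-F(\Lambda u+2i\omega\,\mathcal EX)\big]'=0 .$$

The bracket is outgoing and therefore vanishes. Dividing it by $F$ and differentiating, we find

$$F\,\partial_*(F^{-1}\partial_*\Pi)+(\omega^2-\Lambda Q/U^2)\,\Pi=0 . \tag{20}$$

This is the known axial equation for an anisotropic fluid [5,14]. Here it governs the polar modes as well.

We now set $2M=1$, $z=1/r$ and $f=1-z$. Let $\psi_0$ be a Regge-Wheeler QNM with frequency $\omega_0$, and write $\langle G\rangle=\oint G\psi_0^2\,dr_*/\oint\psi_0^2\,dr_*$. The coefficients $e_j$ of Ref. [17] are the frequency shifts produced by adding $fz^j$ to the potential. Thus

$$\langle fz^j\rangle=2\omega_0e_j,\qquad\langle z^k\rangle=1-2\omega_0\sum_{j<k}e_j .$$

With $\nu=\sqrt{A_5}/A_1$, $\varrho=\sqrt{\nu/F}$ and $\partial=f\,d/dr$ at fixed $t$, Eq. (20) is

$$\Big[\partial^2+\frac{\omega^2}{\nu^2}-\frac{\Lambda fz^2}{A_5}-\frac{\partial^2\varrho}\varrho\Big](\varrho\Pi)=0 .$$

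A change $\delta\ln\varrho=z^k$ adds $kf[(k+3)z^{k+2}-(k+4)z^{k+3}]$ to $\partial^2\varrho/\varrho$. Defining $s_k=k[(k+3)e_{k+2}-(k+4)e_{k+3}]$, we obtain

$$\delta\omega=\sum_k2^{-k}\Big[\big(\tfrac12\alpha_{5k}-\alpha_{1k}\big)\big(\omega_0\langle z^k\rangle+\tfrac12s_k\big)-\Lambda\alpha_{5k}e_{k+2}-\tfrac12\epsilon_ks_k\Big]. \tag{21}$$

For the fundamental $l=2$ mode, $\omega_0=0.747343-0.177925i$. The values of $e_j$ below are from Ref. [17] and its accompanying data. Those for $j=5,6$ also follow from the recursion relations of Ref. [18].

| $j$ | $e_j$ | $j$ | $e_j$ |
|---|---|---|---|
| 0 | $0.24725+0.092643i$ | 4 | $0.036679-0.000439i$ |
| 1 | $0.15985+0.018208i$ | 5 | $0.024038+0.002731i$ |
| 2 | $0.096632-0.002416i$ | 6 | $0.016343+0.004843i$ |
| 3 | $0.058491-0.003718i$ | 7 | $0.01136+0.00601i$ |

Inserting them in Eq. (21) and restoring $M$ gives

$$M\delta\omega=(-0.0127+0.0032i)\,\alpha_{13}+(0.0003-0.0058i)\,\alpha_{52}+(-0.0028+0.0016i)\,\epsilon_3 . \tag{22}$$

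The $\alpha_{13}$ coefficient reported in Ref. [2] is $-0.0197+0.0130i$. Its imaginary part is about four times ours.

The function $A_2=1+r^2\varpi$ first acts at order $a$. Appendix C shows that

$$\delta\omega=am\Big\langle\varpi-\frac f{L\mathcal D}\Big[4r\varpi'\Big(\Lambda LH+\frac{72M^2f}{r^2}\Big)-24M\,(frH\varpi')'\Big]\Big\rangle , \tag{23}$$

where $H=\Lambda+6M/r$ and $\mathcal D=\Lambda^2L^2+144M^2\omega_0^2$.

This formula can be tested. The choice $\varpi=2M/r^3$ produces the frame dragging of Kerr itself. For $l=2$ and $2M=1$, the average in Eq. (23) is

$$\langle z^3\rangle+\frac{12\omega_0}{\mathcal D}(32e_3+36e_4+2e_5-21e_6)=0.2515+0.0040i .$$

Hence $M\delta\omega=(0.0629+0.0010i)\,ma_*$, in agreement with the known coefficient $0.062883+0.000998i$ [19].

For $\alpha_{22}$ we have $\varpi=\alpha_{22}z^4/4$, and the average per unit $\alpha_{22}$ is

$$\tfrac14\langle z^4\rangle+\frac{4\omega_0}{\mathcal D}(32e_4+40e_5+e_6-24e_7)=0.0400+0.0086i .$$

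Therefore

$$M\delta\omega=(0.0100+0.0021i)\,m\,a_*\,\alpha_{22} \tag{24}$$

at first order in the spin. This parameter does not appear in the potentials of Ref. [2]. For $m=2$ and $a_*=0.3$, its effect on the oscillation frequency is already about half of the $\alpha_{13}$ term in Eq. (22).

## VI. Concluding remarks

We have reduced the gravitational perturbations of the whole Johannsen family to Eqs. (10)–(11), with a conserved source and without the slow rotation or small deformation approximations. The two parities are exactly isospectral. The linear response of the frequencies at any spin is the integral (19) over Teukolsky functions.

A metric does not determine its own dynamics, so these results depend on the prescription (7). Other sources behave differently: for instance, halos that carry sound waves split the two parities [6]. Part of this dependence can be quantified. Replacing $Ph_{\mu\nu}$ by $(P+\eta)h_{\mu\nu}$ in Eq. (7), with $\eta$ any reflection-symmetric background function, changes only $V\to V+16\pi\eta W\Sigma$. The decoupling and the isospectrality survive. For small $\eta$, Eq. (19) acquires the term $-16\pi\mathcal N^{-1}\oint\eta\,\Sigma\,\hat XX$.

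We have not separated the Master Equations for general $a$. Nor have we evaluated Eq. (19) numerically beyond the cases (22) and (24), or analyzed any data. That evaluation needs only Kerr QNM functions and a two-dimensional quadrature. It would allow ring-down constraints on the Johannsen parameters from remnants of any spin.

## Appendix A: Linearized Einstein Equations

Set $\tilde X=\tilde u=0$ in Eq. (9). To first order, a complex Newman-Penrose tetrad [20] for the metric $-(g+h)/\Sigma$ is

$$\mathbf l=\partial_x,\qquad\bar{\mathbf m}=\bar E,\qquad\mathbf m=E+X\bar E,\qquad\mathbf n=-N+Su\,\bar E+Z\partial_x .$$

Barred and unbarred quantities are independent. Define $\pi_0=iwp/S$, $\beta_0=b+2yw/S$ and $\pi_1=\frac12Su'-iyu$. Comparing Eq. (5) with the Newman-Penrose commutators gives

$$\begin{gathered}\kappa=\bar\kappa=\bar\sigma=\lambda=0,\qquad\sigma=X',\qquad\bar\lambda=NX+\mathcal Au,\qquad\bar\mu=-\frac{iyQ}{2S}+O(h),\\ \rho=-\bar\rho=\epsilon-\bar\epsilon=\frac{iy}S,\qquad\epsilon+\bar\epsilon=-\frac{2p}S,\qquad\pi=\alpha+\bar\beta=-\pi_0,\qquad\bar\beta-\alpha=\beta_0,\\ \bar\pi=\bar\alpha+\beta=\pi_0(1+X)+\pi_1,\qquad\beta-\bar\alpha=\beta_0+2iyu+(\bar E+\beta_0)X .\end{gathered}$$

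Let $\Phi_{ij}$ be one half of the Ricci tensor of $g+h$, contracted with this tetrad. The conformal factor adds the Hessian term $\chi^{-1}\nabla\nabla\chi$, with $\chi=\Sigma^{-1/2}$, to the Ricci identities.

The identities for $\Phi_{00}$, $\Phi_{10}$ and $\Phi_{20}$ then contain only $\mathbf l,\bar{\mathbf m},\rho,\epsilon,\bar\epsilon,\alpha,\bar\beta$ and $\pi$, all of which are unperturbed. Since also $h(\bar E,\bar E)=0$, the conditions (8) involving $\bar E$ hold identically. The other two identities are

$$\begin{aligned}\Phi_{01}={}&\bar\alpha'-\mathbf m\bar\epsilon-\bar\beta\sigma-\bar\rho\bar\pi+\chi^{-1}\big[\partial_x\mathbf m-\bar\pi\partial_x-(\epsilon-\bar\epsilon)\mathbf m\big]\chi,\\ \Phi_{02}={}&(\partial_x-\bar\rho+3\bar\epsilon-\epsilon)\bar\lambda-\mathbf m\bar\pi-\sigma\bar\mu-\bar\pi^2+(\beta-\bar\alpha)\bar\pi\\&+\chi^{-1}\big[\mathbf m\mathbf m-\bar\lambda\partial_x+\sigma\mathbf n-(\beta-\bar\alpha)\mathbf m\big]\chi .\end{aligned}$$

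The function $Z$ occurs only in $\mathbf n$ and $\bar\mu$. Both multiply $\sigma$, so $Z$ drops out at first order.

On the background these expressions give

$$\Sigma(\Phi_{01}-\Phi_{10})=i\,[w(Wp)'+B],\qquad4W\Phi_{02}=V .$$

Their first variations are

$$\begin{aligned}\delta\Phi_{01}={}&\Phi_{01}X+\tfrac12\Big(\partial_x+\frac{2iy}S+\frac{\Sigma'}\Sigma\Big)\pi_1-iyu'-\tfrac12\Big(\mathcal E+\frac{4yw}S-2\pi_0+\frac{E\Sigma}\Sigma\Big)X',\\ \delta\Phi_{02}={}&2\Phi_{02}X+\Big(\partial_x-\frac{2p+iy}S+\frac{\Sigma'}{2\Sigma}\Big)\bar\lambda+\frac Q2\Big(\frac{iy}S+\frac{\Sigma'}{2\Sigma}\Big)X'\\&-(E-\beta_0+2\pi_0)\pi_1+\Big(\pi_0+\frac{E\Sigma}{2\Sigma}\Big)\big[2iyu-(E-\bar E)X\big].\end{aligned}$$

Because $\mathbf m=E+X\bar E$ and $h(E,E)=-2\Sigma X$, the last two conditions in Eq. (8) read $\delta\Phi_{01}=\Phi_{10}X$ and $\delta\Phi_{02}=0$.

The quantity $2\Sigma(\delta\Phi_{01}-\Phi_{10}X)$ is the left side of Eq. (11) minus its right side. For the other condition we use

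$$\frac{\Sigma'}\Sigma=\frac{2p}S+\frac{W'}W,\qquad w(E-\bar E)=i(K-S\partial_v),\qquad B=E(Wy).$$

In $2W\delta\Phi_{02}$:

- the terms containing $Q$ add up to $(WQX')'$;
- the other terms in $X$ give $(WKX)'+WKX'-iCX+VX$;
- the terms in $u$ give $(W\mathcal Au)'-2iWwp\,u'+2iBu$.

Their sum vanishes precisely when Eq. (10) holds.

## Appendix B: Reduction to the Teukolsky Equation

For Kerr, $S=\zeta\bar\zeta$ and $E\zeta=-E\bar\zeta=iw$. With $Y=Su$, Eq. (11) is

$$\frac1{\bar\zeta}\Big(\partial_r^2-\frac2\zeta\partial_r+\frac2S-\frac2{\bar\zeta^2}\Big)(\bar\zeta Y)=2\Big(\mathcal E-\frac{2iw}\zeta\Big)X' .$$

Equation (14) gives $\bar\zeta^2X'=S\Psi'''-2r\Psi''+2\Psi'$. Both sides are then equal to

$$\frac2{\bar\zeta^2}\Big[(S\partial_r^3-2r\partial_r^2+2\partial_r)\,\mathcal E\Psi+2yw\Big(\Psi'''-\frac{4r}S\Psi''+\frac4S\Psi'\Big)\Big].$$

The left side of Eq. (10) minus its right side is

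$$\big[\Delta X'+\bar\zeta^{-2}(E-b)(\bar\zeta^2Y)\big]'+2KX'+2\zeta\,\partial_vX .$$

Write $\mathcal E_2=2(E-b)\mathcal E$ and $K_0=K-S\partial_v$, both independent of $r$. Then

$$(E-b)(\bar\zeta^2Y)=S\,\mathcal E_2\Psi'-2r\,\mathcal E_2\Psi+4iyK_0\Psi'-2(a^2+y^2)\Psi' .$$

For any function $G$ we have $\zeta(G/\bar\zeta)''=[\bar\zeta^{-2}(SG'-2rG)]'$. We apply this identity three times:

- $G=\mathcal E_2\Psi$ accounts for the $\mathcal E_2$ terms.
- $G=\Delta\Psi''-\Delta'\Psi'$ gives $SG'-2rG=\Delta\bar\zeta^2X'-2(a^2+y^2)\Psi'$.
- $G=2K_0\Psi'$ gives $SG'-2rG=2\bar\zeta^2K_0X+4iyK_0\Psi'$.

What remains is $2\zeta\partial_v(\bar\zeta X)'=\zeta\,\partial_v(2\zeta\Psi'-6\Psi)''$, which corresponds to $G=\partial_v(2S\Psi'-6\bar\zeta\Psi)$. The four functions $G$ add up to $\mathcal O\Psi$.

## Appendix C: Frame-dragging deformation

Let only $A_2=1+r^2\varpi$ differ from its Kerr value. We rewrite $\mathcal L\,dx$ in terms of $r$, and primes now denote $\partial_r$. Through first order in $a$, the dependence on $A_2$ reduces to

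$$\delta\mathcal L=iam\,r^2\varpi(\hat X'X-X'\hat X)-iw\,r^4\varpi'(\hat Xu'-X\hat u').$$

This is to be evaluated on a Schwarzschild mode. We write $X=\mathsf X\Theta$ and $u'=2r^{-3}\psi\,\mathcal E\Theta$. By Eqs. (11) and (20), $r^2\mathsf X'=(r\psi)'$, and $\psi=\psi_0e^{i\omega_0r_*}$ obeys

$$(f\psi')'-2i\omega_0\psi'-(L/r^2-6M/r^3)\psi=0.$$

Differentiation confirms that

$$\mathsf X=\frac\psi r+\frac{12Mf\psi/r^2+2H(f\psi'-2i\omega_0\psi)}{\Lambda L+12iM\omega_0}.$$

The hatted functions are obtained by $\omega_0\to-\omega_0$ at fixed $\psi_0$.

From $\int\Theta^2\cos\theta\sin\theta\,d\theta=-2m/L$ we get $\int\Theta\,w\,\mathcal E\Theta\,\sin\theta\,d\theta=am\Lambda/2L$. Integrating the first term of $\delta\mathcal L$ by parts then gives

$$\oint\delta\mathcal L=2am\omega_0\oint\varpi\psi_0^2\,dr_*+\frac{2iam}L\oint r\varpi'(\hat{\mathsf X}\psi-\mathsf X\hat\psi)\,dr .$$

The same step applied to $\partial_\omega\mathcal L=-ir^2(\hat X'X-X'\hat X)$ gives $\mathcal N=2\omega_0\oint\psi_0^2\,dr_*$. Finally,

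$$\hat{\mathsf X}\psi-\mathsf X\hat\psi=\frac{i\omega_0}{\mathcal D}\Big[4\Big(\Lambda LH+\frac{72M^2f}{r^2}\Big)\psi_0^2+24MHf\,(\psi_0^2)'\Big].$$

One more integration by parts yields Eq. (23).
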